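\documentclass[12pt]{article}
\usepackage[top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{claim*}{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{cproof}{\begin{proof}[Proof of the claim]}{\end{proof}}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\Isom}{\mathrm{Isom}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\defin}[1]{\textbf{\textit{#1}}}

\title{Equilateral sets and unitary representations\\
of the isometry groups of Urysohn spaces}
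\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the classification, due to
Barritault, Jahel and Joseph, of the continuous unitary representations of
the isometry group of the rational Urysohn space $\Q\U$. The proof applies
Bessel's inequality along an infinite equilateral set. It treats all the
Urysohn spaces $\U_\Delta$ at once, and uses neither the representation theory
of oligomorphic groups, nor weak elimination of imaginaries, nor any
approximation of the group.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $S$ be a countable subset of $\R_+$ which contains $0$ and is closed under
addition. The sets $\Delta=S$ and $\Delta=S\cap[0,r]$, for $r\in S$, are
called \defin{distance sets}. The Urysohn space $\U_\Delta$ is the countable
metric space with distances in $\Delta$ determined, up to isometry, by two
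properties:
\begin{enumerate}
\item (\emph{universality}) it contains a copy of each countable metric space
with distances in $\Delta$,
\item (\emph{ultrahomogeneity}) each isometry between two of its finite
subsets is the restriction of an isometry of $\U_\Delta$ onto itself.
\end{enumerate}
The main example is the rational Urysohn space $\Q\U$, where $\Delta=\Q_+$.

For a group $G$ of permutations of a set $\Omega$ and a finite set
$A\subseteq\Omega$, write $G_A$ for the pointwise stabilizer of $A$ and
$G_{\{A\}}$ for its setwise stabilizer. We always give $G$ the topology in
which the $G_A$ form a basis of identity neighborhoods. The purpose of this
note is to give an elementary proof of the following theorem of Barritault,
Jahel and Joseph \cite[Thm.~1.1]{BJJ24}.

\begin{theorem}[see Theorem \ref{thm.main}]\label{thmintro.main}
Let $\Delta$ be a distance set and $G=\Isom(\U_\Delta)$. All continuous
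unitary representations of $G$ decompose as direct sums of irreducible ones.
Each irreducible one is isomorphic to $\Ind_{G_{\{A\}}}^G(\sigma)$, for a
finite set $A\subseteq\U_\Delta$ and an irreducible representation $\sigma$ of
$G_{\{A\}}$ whose kernel contains $G_A$.
\end{theorem}

For $\Delta=\{0,1\}$ the group is $S_\infty$ and the result goes back to
Lieberman \cite{Lieberman}. For finite $\Delta$ the group is oligomorphic, so
it is covered by Tsankov's classification \cite{Tsankov}. Ultrametric Urysohn
spaces, which behave differently, were treated by Neretin \cite{Neretin}.

As in \cite{BJJ24}, the theorem is reached through dissociation. Given a
unitary representation of $G$, let $p_A$ be the orthogonal projection onto the
$G_A$-invariant vectors. The representation is \defin{dissociated} if
$p_Bp_A=p_{A\cap B}$ for all finite sets $A,B$. The difficulty lies in the
following statement, also from \cite{BJJ24}.

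\begin{theorem}[see Theorem \ref{thm.dissociation}]\label{thmintro.dissociation}
For any distance set $\Delta$, all continuous unitary representations of
$\Isom(\U_\Delta)$ are dissociated.
\end{theorem}

The original proof starts with finite distance sets. There it uses Tsankov's
classification, through \cite[Prop.~3.2]{JT}, together with weak elimination
of imaginaries, which comes from Slutsky's theorem
$\langle G_A,G_B\rangle=G_{A\cap B}$ \cite{Slutsky}. It then builds, by the
Kat\v{e}tov construction, a chain of oligomorphic groups with dense union in
$\Isom(\U_\Delta)$, and passes to the limit. Building on a method of Tsankov,
the same authors later found a second criterion for dissociation
\cite[Thm.~4.13]{BJJ25}. That criterion assumes an amalgamation property over
infinite sets and, again, weak elimination of imaginaries. None of these
ingredients is needed below: we use only the two defining properties of
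$\U_\Delta$ and textbook facts on Hilbert spaces and finite groups.

Here is the idea in the simplest case. A vector fixed by the stabilizer of a
point gives an equivariant family of vectors $(\xi_x)_{x\in\U_\Delta}$, and
$\langle\xi_x,\xi_y\rangle$ is a function of $d(x,y)$. So if
$x_0,y_0,x_1,y_1,\dots$ form an equilateral set, the differences
$\xi_{x_n}-\xi_{y_n}$ are pairwise orthogonal and tend weakly to $0$. Now
suppose that $x$ and $y$ lie outside a finite set $B$ and have nearly the same
distances to its points. Then the equilateral set can be chosen so that, seen
from $B$, each $x_n$ looks like $x$ and each $y_n$ looks like $y$. This forces
$p_B\xi_x=p_B\xi_y$. Any two points outside $B$ are linked by finitely many
such steps, so $p_B\xi_x$ does not depend on $x\notin B$. The general case is
the same argument with finitely many points held fixed.

Several features of this argument have precedents. The closest is
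Ibarluc\'ia's proof that the Roelcke uniformly continuous tame functions on
the isometry group of the Urysohn sphere are constant
\cite[Thm.~4.13]{Ibarlucia}. It also alters distances in small steps which the
function cannot detect; see \cite{BYT} for the model-theoretic background.
Invariant vectors are produced as weak limits in Ol'shanskii's work
\cite{Olshanskii}, and weak limits are central to the approach of Chevalier
and Hrushovski \cite{CH}. Section \ref{sec.background} is standard. Section
\ref{sec.dissociated} is a shorter version of the corresponding step in
\cite[Sec.~3]{BJJ24}, modeled on the Hoeffding decomposition
\cite{Hoeffding}. The contribution of this note is the direct proof of
dissociation in Section \ref{sec.Urysohn}.

\paragraph{Consequences.}
The applications in \cite{BJJ24} (type I, property (T), stabilizer rigidity,
de Finetti's theorem) take Theorems \ref{thmintro.main} and
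\ref{thmintro.dissociation} as input, and we do not repeat their derivation.
Slutsky's theorem, formerly an ingredient, becomes a corollary (Remark
\ref{rem.Slutsky}).

\section{Background on unitary representations}\label{sec.background}

Representations are unitary and strongly continuous, and act on complex
Hilbert spaces. Direct sums are orthogonal Hilbert sums. In this section and
the next, $G\leq\Sym(\Omega)$ is any permutation group and
$\pi\colon G\to\UU(\HH)$ is a representation. The letters $A,B,C$ always
denote finite, possibly empty, subsets of $\Omega$. Let $\HH_A$ be the space
of $G_A$-invariant vectors and $p_A$ the orthogonal projection onto it. Note
that $\pi(g)\HH_A=\HH_{gA}$, and that $\HH_A\subseteq\HH_B$ when
$A\subseteq B$.

We need two classical lemmas, and include their proofs. The first is
\cite[Lem.~3.1]{Tsankov}.

\begin{lemma}\label{lem.density}
The union of the spaces $\HH_A$ is dense in $\HH$.
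\end{lemma}

\begin{proof}
Let $\xi\in\HH$ and $\varepsilon>0$. By continuity, there is $A$ such that
$\pi(G_A)\xi$ lies in the closed ball of radius $\varepsilon$ around $\xi$.
The closed convex hull of $\pi(G_A)\xi$ lies in the same ball, and its unique
vector of least norm is $G_A$-invariant.
\end{proof}

Let $H\leq G$ be an open subgroup and $\sigma$ a representation of $H$ on
$\LL$. Recall that $\Ind_H^G(\sigma)$ is the action of $G$ by left translation
on the maps $F\colon G\to\LL$ such that $F(gh)=\sigma(h)^{-1}F(g)$ for all
$g\in G$, $h\in H$, and $\sum_{gH\in G/H}\lVert F(g)\rVert^2<\infty$. The
second lemma is a form of Mackey's irreducibility criterion \cite{Mackey}.

\begin{lemma}\label{lem.induced}
Let $\LL\subseteq\HH_A$ be a closed $G_{\{A\}}$-invariant subspace on which
$G_{\{A\}}$ acts by an irreducible representation $\sigma$. Assume that
$\pi(g)\LL\perp\HH_A$ whenever $gA\neq A$. Then the closed linear span
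$\widetilde\LL$ of $\pi(G)\LL$ is an irreducible subrepresentation, isomorphic
to $\Ind_{G_{\{A\}}}^G(\sigma)$.
\end{lemma}

\begin{proof}
Put $H=G_{\{A\}}$. By assumption
$\widetilde\LL=\bigoplus_{gH\in G/H}\pi(g)\LL$, so
$F\mapsto\sum_{gH}\pi(g)F(g)$ is an equivariant unitary from
$\Ind_H^G(\sigma)$ onto $\widetilde\LL$. The assumption also gives
$\widetilde\LL\cap\HH_A=\LL$. Hence a bounded operator on $\widetilde\LL$
commuting with $G$ preserves $\LL$. It is scalar on $\LL$ by Schur's lemma,
and therefore scalar on $\widetilde\LL$.
\end{proof}

\section{Decomposing dissociated representations}\label{sec.dissociated}

Dissociation allows us to sort the vectors of $\HH$ according to the finite
set on which they depend.

\begin{theorem}\label{thm.decomposition}
If $\pi$ is dissociated, then it is a direct sum of irreducible
representations of the form $\Ind_{G_{\{A\}}}^G(\sigma)$, with $\sigma$ an
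irreducible representation of the finite group $G_{\{A\}}/G_A$.
\end{theorem}

\begin{proof}
Let $\KK_A$ be the space of vectors of $\HH_A$ that are orthogonal to $\HH_C$
for all $C\subsetneq A$. If $\xi\in\KK_A$ and $A\not\subseteq B$, then
$p_B\xi=p_Bp_A\xi=p_{A\cap B}\xi=0$. Thus
\begin{equation}\label{eq.orthogonal}
\KK_A\perp\HH_B\quad\text{whenever }A\not\subseteq B.
\end{equation}
In particular, the spaces $\KK_A$ are pairwise orthogonal. Their direct sum
contains every $\HH_B$, by induction on $\lvert B\rvert$, so
$\HH=\bigoplus_A\KK_A$ by Lemma \ref{lem.density}. Moreover
$\pi(g)\KK_A=\KK_{gA}$.

Pick one set $A$ in each $G$-orbit of finite sets, and split $\KK_A$ as a
direct sum $\bigoplus_j\LL_j$ of irreducible representations of the finite
group $G_{\{A\}}/G_A$. Then
$\bigoplus_{A'\in G\cdot A}\KK_{A'}=\bigoplus_j\widetilde\LL_j$. If
$gA\neq A$, then $gA\not\subseteq A$, so $\pi(g)\LL_j\subseteq\KK_{gA}$ is
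orthogonal to $\HH_A$ by \eqref{eq.orthogonal}. Lemma \ref{lem.induced} shows
that each $\widetilde\LL_j$ is irreducible and of the required form.
\end{proof}

\section{Urysohn spaces}\label{sec.Urysohn}

From now on, $\Delta$ is a distance set, $\Omega=\U_\Delta$ and
$G=\Isom(\U_\Delta)$. We assume that $\Delta\neq\{0\}$, since otherwise $G$ is
trivial and both theorems of the introduction are obvious.

\subsection{Kat\v{e}tov functions and equilateral sets}

For a finite set $B\subseteq\U_\Delta$, let $E(B)$ be the set of positive
Kat\v{e}tov functions on $B$, that is, of maps
$f\colon B\to\Delta\setminus\{0\}$ such that
\begin{equation}\label{eq.Katetov}
\lvert f(b)-f(b')\rvert\leq d(b,b')\leq f(b)+f(b')
\quad\text{for all }b,b'\in B.
\end{equation}
A point $x$ \defin{realizes} $f$ if $d(x,b)=f(b)$ for all $b\in B$. Such a
point lies outside $B$, and each point outside $B$ realizes an element of
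$E(B)$.

\begin{definition}
Two functions $f,f'\in E(B)$ are \defin{adjacent} if there is
$\delta\in\Delta\setminus\{0\}$ such that
\begin{equation}\label{eq.adjacent}
\lvert f(b)-f'(b)\rvert\leq\delta\leq\min(f(b),f'(b))
\quad\text{for all }b\in B.
\end{equation}
\end{definition}

Each $f$ is adjacent to itself: take $\delta=\min f$, or any
$\delta\in\Delta\setminus\{0\}$ if $B$ is empty.

\begin{lemma}\label{lem.equilateral}
If $f,f'\in E(B)$ are adjacent, then $\U_\Delta$ contains distinct points
$x_0,y_0,x_1,y_1,\dots$, all at the same distance from each other, such that
every $x_n$ realizes $f$ and every $y_n$ realizes $f'$.
\end{lemma}

\begin{proof}
Let $\delta$ be as in \eqref{eq.adjacent}. Add to $B$ abstract points
$x_n,y_n$ at mutual distance $\delta$, and set $d(x_n,b)=f(b)$ and
$d(y_n,b)=f'(b)$ for $b\in B$. The triangle inequality holds by
\eqref{eq.Katetov} for triangles with one new vertex, by \eqref{eq.adjacent}
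for those with two, and trivially for those with three. By universality this
space embeds into $\U_\Delta$, and by ultrahomogeneity the embedding can be
taken to be the identity on $B$.
\end{proof}

Taking $f=f'$, we see that each element of $E(B)$ has infinitely many
realizations. By ultrahomogeneity, they form a single $G_B$-orbit.

\begin{lemma}\label{lem.chain}
Let $f,f'\in E(B)$ agree on $C\subseteq B$. There is a sequence
$f=f_0,f_1,\dots,f_m=f'$ in $E(B)$ whose terms all agree on $C$ and whose
consecutive terms are adjacent.
\end{lemma}

\begin{proof}
By \eqref{eq.Katetov}, any $1$-Lipschitz map $B\to\Delta$ which is at least
$f$ belongs to $E(B)$. This applies to $\max(f,f')$. Passing through this
function, we may assume that $f\leq f'$. Choose
$\delta\in\Delta\setminus\{0\}$ with $\delta\leq f$, and put
\[f_k\coloneqq\min(f+k\delta,\,f')\qquad(k\geq0).\]
The values of $f_k$ lie in $S$ and do not exceed those of $f'$, so they lie in
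$\Delta$. As $f_k$ is $1$-Lipschitz and $f\leq f_k\leq f'$, it belongs to
$E(B)$ and agrees with $f$ on $C$. Finally,
$0\leq f_{k+1}-f_k\leq\delta\leq f_k$, and $f_k=f'$ for large $k$.
\end{proof}

\subsection{Obtaining dissociation via Bessel's inequality}

\begin{theorem}\label{thm.dissociation}
Any representation $\pi\colon G\to\UU(\HH)$ of $G=\Isom(\U_\Delta)$ satisfies
$p_Bp_A=p_{A\cap B}$ for all finite sets $A,B\subseteq\U_\Delta$.
\end{theorem}

\begin{proof}
We will show that
\begin{equation}\label{eq.one.point}
p_Bp_A=p_Bp_{A\setminus\{a\}}\quad\text{whenever }a\in A\setminus B.
\end{equation}
Removing the points of $A\setminus B$ one at a time then gives
$p_Bp_A=p_Bp_{A\cap B}=p_{A\cap B}$.

Fix $A$, a point $a\in A$ and a vector $\xi\in\HH_A$. Put
$C=A\setminus\{a\}$. The orbit $O=G_C\cdot a$ is the set of realizations of
$d(a,\cdot)|_C$, and it is infinite. Since the stabilizer of $a$ in $G_C$ is
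$G_A$, we can define vectors $(\xi_x)_{x\in O}$ by
$\xi_{ga}\coloneqq\pi(g)\xi$ for $g\in G_C$. They all have norm
$\lVert\xi\rVert$, and $\pi(g)\xi_x=\xi_{gx}$ for $g\in G_C$.

\begin{claim*}
If $B\supseteq C$ is finite and $\eta\in\HH_B$, then
$x\mapsto\langle\xi_x,\eta\rangle$ is constant on $O\setminus B$.
\end{claim*}

\begin{cproof}
Let $x,y\in O\setminus B$ realize $f,f'\in E(B)$. These functions agree on
$C$. Each term of the sequence given by Lemma \ref{lem.chain} has a
realization, necessarily in $O\setminus B$. So we may assume that $f$ and $f'$
are adjacent. The points $x_n,y_n$ of Lemma \ref{lem.equilateral} lie in $O$,
and we set
\[v_n\coloneqq\xi_{x_n}-\xi_{y_n}.\]
By ultrahomogeneity, $G_C$ is transitive on ordered pairs of points of $O$ at
a given distance. Hence, for $n\neq m$, the four inner products on the right
of
\[\langle v_n,v_m\rangle
=\langle\xi_{x_n},\xi_{x_m}\rangle-\langle\xi_{x_n},\xi_{y_m}\rangle
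-\langle\xi_{y_n},\xi_{x_m}\rangle+\langle\xi_{y_n},\xi_{y_m}\rangle\]
are equal, and $\langle v_n,v_m\rangle=0$. The sequence $(v_n)$ is thus
bounded and orthogonal, so $\langle v_n,\eta\rangle\to0$ by Bessel's
inequality.

On the other hand, some element of $G_B\leq G_C$ sends $x$ to $x_n$. It fixes
$\eta$, so $\langle\xi_{x_n},\eta\rangle=\langle\xi_x,\eta\rangle$. Likewise
$\langle\xi_{y_n},\eta\rangle=\langle\xi_y,\eta\rangle$. Therefore
$\langle\xi_x,\eta\rangle-\langle\xi_y,\eta\rangle=\langle v_n,\eta\rangle$
for every $n$, and this number must be $0$.
\end{cproof}

Enumerate $O$ without repetition as $z_0,z_1,\dots$. By the claim,
$\langle\xi_{z_n},\eta\rangle$ is eventually constant for every $\eta$ in
$\bigcup_{B\supseteq C}\HH_B$, which is dense by Lemma \ref{lem.density}. So
the bounded sequence $(\xi_{z_n})$ converges weakly to a vector $\zeta$. An
element of $G_C$ only reorders this sequence, hence $\zeta\in\HH_C$.

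Let $B\supseteq C$ be finite with $a\notin B$. Since $\xi=\xi_a$, the claim
gives $\langle\xi,\eta\rangle=\langle\zeta,\eta\rangle$ for all
$\eta\in\HH_B$, that is,
\[\xi-\zeta\perp\HH_B.\]
The case $B=C$ shows that $\zeta=p_C\xi$. The condition $B\supseteq C$ can be
dropped, because $\HH_B\subseteq\HH_{B\cup C}$. So $p_B\xi=p_Bp_C\xi$ for all
$\xi\in\HH_A$ and all finite $B$ not containing $a$. As $p_Cp_A=p_C$, this is
\eqref{eq.one.point}.
\end{proof}

Theorems \ref{thm.dissociation} and \ref{thm.decomposition} together yield the
classification.

\begin{theorem}\label{thm.main}
Each representation of $G=\Isom(\U_\Delta)$ is isomorphic to a direct sum of
irreducible representations $\Ind_{G_{\{A_i\}}}^G(\sigma_i)$, with
$A_i\subseteq\U_\Delta$ finite and $\sigma_i$ an irreducible representation of
$G_{\{A_i\}}/G_{A_i}\simeq\Isom(A_i)$.
\end{theorem}

For an irreducible representation the sum has a single term, so Theorem
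\ref{thmintro.main} is proved. We close with two complements, which the proof
did not require.

\begin{remark}
The parametrization of the irreducible representations in
\cite[Thm.~3.9]{BJJ24} is recovered by the argument given there. Let $\sigma$
be an irreducible representation of $G_{\{A\}}/G_A$. The space of
$\Ind_{G_{\{A\}}}^G(\sigma)$ is $\HH=\bigoplus_{A'\in G\cdot A}\LL_{A'}$,
where $\LL_{gA}\subseteq\HH_{gA}$ consists of the maps supported on
$gG_{\{A\}}$. The norms of the components of a vector of $\HH_B$ are
square-summable and constant along $G_B$-orbits. By Lemma
\ref{lem.equilateral}, the $G_B$-orbit of $A'$ is infinite unless
$A'\subseteq B$. Thus $\HH_B=\bigoplus_{A'\subseteq B}\LL_{A'}$. In particular
$\HH_A=\LL_A$, and the representation is irreducible by Lemma
\ref{lem.induced}. It determines $(A,\sigma)$ up to the action of $G$: the
translates of $A$ are the minimal sets $B$ with $\HH_B\neq\{0\}$, and $\sigma$
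is the action of $G_{\{A\}}$ on $\HH_A$. Conversely, translates of
$(A,\sigma)$ give isomorphic representations, by Lemma \ref{lem.induced}
applied to $\LL_{gA}$.
\end{remark}

\begin{remark}\label{rem.Slutsky}
As observed in \cite[Rem.~3.2]{BJJ24}, dissociation implies that the open
subgroup $V=\langle G_A,G_B\rangle$ equals $G_{A\cap B}$. Indeed, the Dirac
function at $V$ in $\ell^2(G/V)$ is fixed by $p_Bp_A=p_{A\cap B}$, so
$G_{A\cap B}\leq V$, and the other inclusion is clear. Since our proof of
Theorem \ref{thm.dissociation} does not use this identity, it also reproves
Slutsky's theorem for $\Isom(\U_\Delta)$.
\end{remark}

\end{document}
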